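# Exact GOE Statistics for Transmission Through a Mirror-Symmetric One-Dimensional Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transmission resonances of a finite one-dimensional lattice with impurities have been reported, on numerical evidence, to follow the statistics of the Gaussian orthogonal ensemble (GOE). We prove that a lattice of this kind can have exactly these statistics. The impurities are placed at random, with a density inversely proportional to the distance from the nearer edge, and the lattice is mirror symmetric. As it grows, the resonances become narrow and each one transmits perfectly. At one explicit impurity density their positions converge to the GOE point process, and the normalized Landauer resistance converges to the square of a random-matrix characteristic polynomial. The statistics are visible in a single sample, and near a prescribed energy two kinds of atoms of fixed strength suffice. Varying the density gives a crossover whose level-repulsion exponent and spectral rigidity are found exactly.

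---

The conjecture made by Bohigas, Giannoni and Schmit (BGS) in 1984 [1] assigns GOE level fluctuations to time-reversal-invariant systems with a chaotic classical limit. Together with the Poisson statistics predicted by Berry and Tabor for generic integrable systems [2], it has made GOE fluctuations a standard diagnostic of chaos. A particle in one dimension tests this diagnostic severely, since its classical motion is always integrable.

Elkamshishy and Greene [3] computed the resonances of a finite lattice of delta functions with two kinds of atoms. Their fits of the spacing distribution and the spectral rigidity move from Poisson to GOE as the states become less localized. Earlier, one-dimensional potentials had been fitted to given GOE spectra [4], and approximately GOE spacings had been found for point interactions on a ring [5].

The rigorous theory deals mainly with closed chains. Killip and Stoiciu [6], Kritchevski, Valkó and Virág [7], and Kotani and Nakano [8] showed that disorder whose variance decays as the inverse distance produces the Sine$_\beta$ process, the local limit of the circular $\beta$ ensemble. Uniform weak disorder does not, because its level repulsion is stronger than any power [7]. For open chains with fixed, smoothly distributed disorder, Klopp proved Poisson statistics of the resonances [9]. The density of resonances [10] and exactly solvable matrix models [11] have been studied with one open channel. To our knowledge, GOE statistics have not been proved for the resonances of any one-dimensional lattice between two leads.

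The aim of this paper is to give such a proof and to determine the whole transmission curve. The main idea is to use mirror symmetry, which in localized samples is known to produce nearly degenerate doublets [12]. In one dimension the even and odd levels of a symmetric system interlace. We grade the disorder so that each parity has *symplectic* statistics. The two interlaced sequences then form a single GOE sequence, reversing the decimation found by Mehta and Dyson [13]. The same disorder nearly closes the lattice, which makes the resonances narrow.

In atomic units, the Hamiltonian is

$$H=-\frac12\frac{d^2}{dx^2}+\sum_{n=0}^{2N}\alpha_n\,\delta(x-na),\qquad \alpha_{2N-n}=\alpha_n. \tag{1}$$

Most sites, including the central site $N$, have the host strength $\alpha$, with $-2<\alpha a<0$. At energy $E=q^2/2$ the Bloch phase $k$ of the host obeys

$$\cos k=\cos qa+\frac{\alpha}{q}\sin qa. \tag{2}$$

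We work in the positive-energy part of the first band, where $0<qa<\pi$, $0<k<\pi$, and $q$ is an increasing analytic function of $k$. Fix a compact interval $\mathcal K$ of such $k$ that avoids $\pi/2$. For the values $\alpha=-1.5$, $a=0.8$ of Ref. [3], this part of the band is $\arccos(-0.2)<k<\pi$, and any compact subinterval will do.

Let $\psi$ be the solution equal to $e^{-iqx}$ for $x\le0$. Its values $\psi_n=\psi(na)$ satisfy $\psi_{n+1}+\psi_{n-1}=2(\cos qa+\alpha_nq^{-1}\sin qa)\psi_n$. Define Bloch amplitudes by $\psi_n=A_n+B_n$ and $\psi_{n-1}=A_ne^{-ik}+B_ne^{ik}$. With $R(\theta)=e^{i\theta\sigma_3}={\rm diag}(e^{i\theta},e^{-i\theta})$, the recursion becomes

$$\begin{pmatrix}A_{n+1}\\B_{n+1}\end{pmatrix}=R(k)\begin{pmatrix}1-iv_n&-iv_n\\ iv_n&1+iv_n\end{pmatrix}\begin{pmatrix}A_n\\B_n\end{pmatrix},\qquad v_n=\frac{(\alpha_n-\alpha)\sin qa}{q\sin k}. \tag{3}$$

It starts from $A_0=(e^{ik}-e^{iqa})/(2i\sin k)$ and $B_0=1-A_0$. For real $k$ it conserves $|B_n|^2-|A_n|^2=\sin qa/\sin k>0$.

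Write $(A,B)=(A_N,B_N)$, and let $h^\#(k)=\overline{h(\bar k)}$ for any analytic function $h$. The scattering is described by

$$f=\frac{\sin k}{i\sin qa}\,(AB^\#-A^\#B),\qquad g=\frac{\sin k}{\sin qa}\,(B^2-A^2). \tag{4}$$

Indeed, the mirror image of $\psi$ is outgoing on the right and has central amplitudes $(B,A)$. For real $k$ its complex conjugate is incoming and has amplitudes $(\bar A,\bar B)$. Since $(A,B)=g\,(\bar A,\bar B)+if\,(B,A)$, the transmission probability is

$$T=\frac1{|g|^2}=\frac1{1+f^2},\qquad gg^\#=1+f^2. \tag{5}$$

Thus $f^2=(1-T)/T$ is the Landauer resistance. The Siegert poles, where a solution is outgoing on both sides, are the zeros of $g$. They are even when $A=B$ and odd when $A=-B$.

An *impurity* will be a block of $d$ consecutive sites with prescribed strengths, subject to $\sum|\alpha_n-\alpha|\le C$. A single substituted atom has $d=1$. Write the transfer matrix of the block as $R(kd)G(k)$. For real $k$,

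$$G=R(\chi)K(\gamma),\qquad K(\gamma)=\frac1{\sqrt{1-|\gamma|^2}}\begin{pmatrix}1&\gamma\\ \bar\gamma&1\end{pmatrix}, \tag{6}$$

and $\rho=|\gamma|$ is the modulus of its reflection amplitude. Divide the left half of the lattice into $M$ cells $N_j\le n<N_{j+1}$, where

$$N_j=\big\lfloor Ne^{-(M+1-j)/\nu}\big\rfloor,\qquad j=1,\dots,M+1. \tag{7}$$

Put one copy of the impurity in each cell, independently and at a uniformly random position. The right half is the mirror image. There are then $\nu$ impurities for each factor $e$ in the distance from the edge.

Let $\ell$ be the length of the shortest cell. All impurity parameters may depend on $N$. At the reference point $k_0\in\mathcal K$, which may also depend on $N$, we assume that as $N\to\infty$

$$\rho\to0,\qquad \nu\rho^2\to\frac2\beta,\qquad \frac M\nu\to\infty,\qquad \ell\rho\to\infty,\qquad \frac\ell d\to\infty, \tag{8}$$

for some $\beta\in(0,\infty)$. For example, $\nu=2/(\beta\rho^2)$ and $M=\lfloor\frac\nu2\ln N\rfloor$ satisfy Eq. (8) whenever $N^{-1/6}\ll\rho\ll1$ and $d\ll\rho^2\sqrt N$.

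**Theorem.** *Assume Eq. (8), and regard $f$ and $g$ as functions of $\lambda=2N(k-k_0)$. There is a random entire function $Z_\beta$, whose zeros are real and simple and form a stationary point process $\Pi_\beta$ of mean spacing $\pi$, with the following properties.*

*(i) The pair $\big(f(\lambda)/f(0),\,g(\lambda)/g(0)\big)$ converges in distribution, uniformly on compact sets, to $(Z_\beta,Z_\beta)$. The Siegert poles and the real points where $T=1$ converge jointly to $\Pi_\beta$. The peak of $T$ near a zero $\lambda_j$ of $Z_\beta$ is asymptotically Lorentzian. Its half-width and the distance of its pole from the real axis both equal*

$$\frac{1+o(1)}{|f(0)Z_\beta'(\lambda_j)|}=\exp\big[-(1+o(1))M\rho^2\big]. \tag{9}$$

*(ii) For $\beta=4$, that is for $\nu\rho^2\to1/2$, $\Pi_\beta$ is the bulk point process of the GOE, and $Z_\beta$ is the limit of the normalized characteristic polynomial of the circular orthogonal ensemble (COE). For $\beta=2$, $\Pi_\beta$ is a superposition of two independent GOE processes. For every $\beta$ the limiting resonances alternate in parity, and those of either parity form a Sine$_\beta$ process.*

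*(iii) In units of the mean spacing, the integrated spacing distribution $I$, the number variance $\Sigma^2$ and the spectral rigidity $\Delta_3$ of $\Pi_\beta$ obey, as $s\to0$ and $L\to\infty$,*

$$I(s)=s^{\beta/2+o(1)},\qquad \Sigma^2(L)=\frac{8\ln L}{\beta\pi^2}+O(1),\qquad \Delta_3(L)=\frac{4\ln L}{\beta\pi^2}+O(1). \tag{10}$$

*(iv) Suppose Eq. (8) holds uniformly on intervals $J_N\subset\mathcal K$ with $\ell|J_N|\to\infty$. For one sample, average any bounded continuous function of the local resonance configuration over $k_0\in J_N$. This average converges in probability to the expectation of that function under $\Pi_\beta$.*

The Brody parameter $b$ fitted in Ref. [3] is the exponent in $I(s)\propto s^{1+b}$ at small $s$. Equation (10) gives this exponent exactly for our lattices: $b=\beta/2-1$. Table I shows the crossover.

**Table I.** Limiting statistics as a function of $\nu\rho^2$.

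| $\nu\rho^2$ | $2$ | $1$ | $2/3$ | $1/2$ |
|---|---|---|---|---|
| $\beta$ of each parity | $1$ | $2$ | $3$ | $4$ |
| Repulsion exponent $b$ | $-1/2$ | $0$ | $1/2$ | $1$ |
| $\lim\Delta_3/\ln L$ | $4/\pi^2$ | $2/\pi^2$ | $4/(3\pi^2)$ | $1/\pi^2$ |
| All resonances | $\Pi_1$ | two GOEs | $\Pi_3$ | GOE |

Three kinds of impurity realize Eq. (8). The first is a single atom of strength $\alpha+\varepsilon$ with $\varepsilon\to0$. Here $\rho^2=v^2/(1+v^2)$, so

$$\beta=\lim\frac{2q^2\sin^2k}{\nu\varepsilon^2\sin^2qa}. \tag{11}$$

The second uses two *fixed* strengths, such as the values $-1.5$ and $-1.9$ of Ref. [3]. Place two foreign atoms at the ends of the block, so that their reflections can nearly cancel, as in the random dimer model [14]. Multiplying the matrices in Eq. (3) gives

$$\frac{\rho}{\sqrt{1-\rho^2}}=|G_{12}|=2|v|\,\big|\cos k(d-1)+v\sin k(d-1)\big|. \tag{12}$$

If $k_0/\pi$ is irrational, $d$ can grow arbitrarily slowly along a sequence on which $0<\rho\to0$. Part (iv) then applies to windows of width $o(\rho/d)$, which can span $N^{1-o(1)}$ mean spacings.

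The third gives GOE statistics on all of $\mathcal K$ at once, by shaping the backscattering as in Ref. [15]. For strengths $\alpha+\varepsilon p_l$, $0\le l<d$,

$$|G_{12}|=\frac{\varepsilon\sin qa}{q\sin k}\Big|\sum_lp_le^{-2ikl}\Big|+O\Big(\varepsilon^2\big(\textstyle\sum_l|p_l|\big)^2\Big).$$

Since $\cos2k$ is monotone on $\mathcal K$, real polynomials in $\cos2k$ approximate $q\sin k/\sin qa$ uniformly there. Choose the $p_l$ from a slowly improving sequence of such approximations, with $\varepsilon(\sum|p_l|)^2\to0$. Then $\rho/\varepsilon\to1$ uniformly on $\mathcal K$.

The proof compares the lattice with an exactly solvable chain. The comparison must hold for complex $\lambda$, in order to control the poles. The diffusion limit in the next lemma follows Refs. [6,7], and the moving frame is of the kind used in Ref. [16]. Below, $C$ may depend on $\beta$, on $\mathcal K$, on the bounds in the hypotheses and on a bound for $|\lambda|$, but not on $N$.

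**Lemma 1.** *Consider a sequence of chains, each with times $0<\tau_1<\dots<\tau_{M+1}=1$, steps $h_j=\tau_{j+1}-\tau_j$, and vectors $V_j=(V_j^+,V_j^-)^T$ obeying*

$$V_{j+1}(\lambda)=[1+F_j(\lambda)]\,K(\gamma_j)\,V_j(\lambda). \tag{13}$$

*Let $V_1$ and the pairs $(\gamma_j,F_j)$ be independent, with $V_1$ and $F_j$ analytic on discs that exhaust the plane. Assume the following, uniformly in $j$, in the randomness and in bounded $\lambda$.*

*(a) The moduli $\rho_j=|\gamma_j|$ are nonrandom and tend to zero. Both $\mathbb E\gamma_j$ and $\mathbb E\gamma_j^2$ are $o(\rho_j^2)$.*

*(b) $\tau_1\to0$ and $h_j\to0$. The sum of $\rho_j^2$ over $s\le\tau_j<t$ is always at most $C[1+\ln(t/s)]$, and tends to $(2/\beta)\ln(t/s)$ for fixed $0<s<t\le1$.*

*(c) $F_j(0)=0$ and $F_j(\lambda)=h_j[i\lambda\sigma_3/2+o(1)]$.*

*(d) $V_1(0)=(w_1,1)^T$ with $|w_1|\le1$, and $V_1(\lambda)=V_1(0)+o(\tau_1^{1/2})$.*

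*Then $V_{M+1}(\lambda)/V^-_{M+1}(0)$ converges in distribution, locally uniformly, to a pair $(\mathcal A,\mathcal B)$ of entire functions whose law depends only on $\beta$. This law is invariant under $\mathcal A\to e^{i\theta}\mathcal A$. The number $w=\mathcal A(0)$ is uniform on the unit circle, and $\mathcal A=w\mathcal B^\#$.*

*Suppose two such chains have the same times and are jointly independent from step to step. If $\rho_j'/\rho_j\to1$ and both $\mathbb E\gamma_j\gamma_j'$ and $\mathbb E\gamma_j\bar\gamma_j'$ are $o(\rho_j^2)$, their limits are independent.*

*Proof.* We first show that the early part of the chain carries almost no $\lambda$ dependence. The ratio $w_j=V_j^+(0)/V_j^-(0)$ obeys $w_{j+1}=(w_j+\gamma_j)/(1+\bar\gamma_jw_j)$, so $|w_j|\le1$. Use the coordinates

$$z=(X,Y)=\frac{\big(V^-(\lambda),\;V^+(\lambda)-w_jV^-(\lambda)\big)}{V^-(0)}.$$

Since $\det K=1$, the factor $K(\gamma_j)$ acts linearly by

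$$X'=X+\frac{\bar\gamma_jY}{1+\bar\gamma_jw_j},\qquad Y'=\frac{(1-\rho_j^2)Y}{(1+\bar\gamma_jw_j)^2}, \tag{14}$$

and it fixes $\mathbf e=(1,0)$. The factor $1+F_j$ acts by a matrix $1+\tilde F_j$ with $\|\tilde F_j\|\le Ch_j$.

Condition on the preceding steps. By (a),

$$\mathbb E|Y'|=|Y|(1-\rho_j^2)\big[1+\rho_j^2|w_j|^2+o(\rho_j^2)\big]\le|Y|\,[1+o(\rho_j^2)].$$

The increment $u=z'-z$ satisfies $|u|\le C\rho_j|Y|$ and $|\mathbb Eu|\le C\rho_j^2|Y|$. For the Euclidean norm,

$$|z+u|\le|z|+\frac{{\rm Re}\langle z,u\rangle}{|z|}+\frac{|u|^2}{2|z|},$$

so $\mathbb E|z'|\le|z|+C\rho_j^2|Y|$. Consider the norm $\Phi(z)=|z|+C_0|Y|$. A full step multiplies its mean by at most $[1+(C/C_0+o(1))\rho_j^2](1+C'h_j)$, where $C'$ depends on $C_0$. Fix $C_0$ large. By (b), the linear evolution $U(t,s)$ between any two times of the chain then satisfies

$$\mathbb E\,\Phi\big(U(t,s)z\big)\le C\,(t/s)^{1/2}\,\Phi(z), \tag{15}$$

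conditionally on the steps before time $s$.

Fix $\delta>0$ and let $\tau_J$ be the first time not less than $\delta$. The difference $z_j-\mathbf e$ follows the linear evolution with a source $\tilde F_j\mathbf e$ at each step. Equation (15) and (d) give

$$\mathbb E\,\Phi(z_J-\mathbf e)\le C\sum_{j<J}h_j(\tau_J/\tau_{j+1})^{1/2}+o(1)\le C\delta+o(1).$$

Let $z^\delta$ be the solution restarted from $\mathbf e$ at time $\tau_J$. A second use of Eq. (15) yields

$$\mathbb E\,|z_{M+1}-z^\delta_{M+1}|\le C\delta^{1/2}+o(1). \tag{16}$$

By Cauchy's formula on a larger circle, the same bound holds with a supremum over bounded $\lambda$ inside the expectation.

Next we find the law of $w_J$. For each integer $r\ge1$, expansion to second order in $\gamma_j$ gives

$$\mathbb E[w_{j+1}^r\,|\,w_j]=(1-r^2\rho_j^2)\,w_j^r+o(\rho_j^2). \tag{17}$$

Since $\sum_{j<J}\rho_j^2\to\infty$, it follows that $\mathbb Ew_J^r\to0$. Moreover,

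$$1-|w_{j+1}|^2=(1-|w_j|^2)\,\frac{1-\rho_j^2}{|1+\bar\gamma_jw_j|^2}. \tag{18}$$

The logarithm of the last factor has conditional mean $-\rho_j^2[1+o(1)]$ and variance $O(\rho_j^2)$. By Chebyshev's inequality, the sum of these logarithms is $-(1+o(1))\sum\rho_j^2$ in probability. Hence $w_J$ converges to a uniform point on the unit circle. It is independent of all later steps.

On $[\delta,1]$, the matrices $(1+F_j)K(\gamma_j)-1$ are independent and uniformly small. Their summed means and covariances converge by (a)–(c), and the norms of their means have a bounded sum. By the functional central limit theorem and the convergence theorem for stochastic equations [17], their ordered product converges, jointly at finitely many $\lambda$, to the solution of the Itô equation

$$dP=\left[\Big(\frac{i\lambda\sigma_3}2+\frac1{\beta t}\Big)dt+\begin{pmatrix}0&d\xi\\ d\bar\xi&0\end{pmatrix}\right]P,\qquad P(\delta)=1. \tag{19}$$

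Here $\xi$ is a complex Gaussian process with independent isotropic increments and $\mathbb E|d\xi|^2=2\,dt/(\beta t)$. Each step multiplies the mean square norm of the product by at most $1+C(\rho_j^2+h_j)$. The products are therefore tight as analytic functions, and the convergence is locally uniform.

The restarted chain thus converges to $(\mathcal A^\delta,\mathcal B^\delta)$, the normalized value at $t=1$ of the solution started from a uniform point on the circle. By Eq. (16), these laws form a Cauchy family as $\delta\to0$, and the original chain converges to their limit. Rotating both $\xi$ and the starting point proves the phase invariance. For real $\lambda$ we have $P\in SU(1,1)$, which gives $\mathcal A^\delta=\mathcal A^\delta(0)(\mathcal B^\delta)^\#$ and $|\mathcal A^\delta(0)|=1$. These properties pass to the limit.

For two chains, the assumptions on mixed moments make the two processes $\xi$ independent. They also remove the cross terms from the analog of Eq. (17) for products of a power of $w_j$ with a power of $w_j'$ or $\bar w_j'$. The two starting points are then independent as well. ∎

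Define $Z_\beta=(\mathcal A^2-\mathcal B^2)/(w^2-1)$. The next lemma identifies it. The interlacing density that appears is due to Forrester and Rains [18], and we include a short derivation. For a set $x$ of $m$ angles, let $\Delta(x)=\prod_{j<l}|\sin\frac{x_j-x_l}2|$.

**Lemma 2.** *Let $x$ and $y$ be interlacing sets of $m$ angles with joint density proportional to*

$$\Delta(x)\,\Delta(y)\prod_{j,l}\Big|\sin\frac{x_j-y_l}2\Big|^{\beta/2-1}. \tag{20}$$

*Then $x$ is a circular $\beta$ ensemble, with density proportional to $\Delta(x)^\beta$. As $m\to\infty$,*

$$\prod_{\theta\in x\cup y}\frac{\sin[(\theta-\lambda/m)/2]}{\sin(\theta/2)}\longrightarrow Z_\beta(\lambda) \tag{21}$$

*in distribution, locally uniformly. Jointly, the product over $x$ alone converges to $(\mathcal A-\mathcal B)/(w-1)$.*

*Proof.* We use the theorem of Killip and Nenciu [19, Proposition 4.2], written in terms of the Schur algorithm. Let $\gamma_1,\dots,\gamma_{m-1}$ be independent and rotationally invariant, with $\mathbb P(|\gamma_j|^2>u)=(1-u)^{\beta j/2}$. Let $\eta$ be an independent uniform point on the circle. Set

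$$V_1=R(\lambda/2m)(\eta,1)^T,\qquad V_{j+1}=R(\lambda/2m)K(\gamma_j)V_j,$$

and let $\omega(\theta)=V_m^+/V_m^-$ at $\lambda=m\theta$. Their theorem states that

$$\frac{1+\omega(\theta)}{1-\omega(\theta)}=i\sum_{j=1}^m\mu_j\cot\frac{\theta-x_j}2. \tag{22}$$

Here $x$ is a circular $\beta$ ensemble, and the weights are independent of $x$, with density proportional to $\prod\mu_j^{\beta/2-1}$ on $\sum\mu_j=1$.

This chain satisfies Lemma 1 with $\tau_j=j/m$. To see this, write $|\gamma_j|^2=1-\exp[-2e_j/(\beta j)]$ with independent unit exponentials $e_j$, and condition on them. The strong law of large numbers gives (b) and $|\gamma_j|\to0$. Absorb the first $j_0$ steps into the initial vector. For fixed $j_0$ the error in (d) is $O(1/m)$, so (a)–(d) all hold if $j_0$ grows slowly enough.

Now take an independent angle $\varphi\in(0,2\pi)$ with density proportional to $\sin^{m\beta/2-1}(\varphi/2)$. Then $\varphi\to\pi$ in probability. By Eq. (22), $x=\{\omega=1\}$. Define $y=\{\omega=e^{i\varphi}\}$. The function $(V_m^+-V_m^-)(V_m^+-e^{i\varphi}V_m^-)$ is $e^{-i\lambda}$ times a polynomial of degree $2m$ in $e^{i\lambda/m}$, with roots at $x\cup y$. Divided by its value at $\lambda=0$, it is the left side of Eq. (21). Lemma 1 therefore gives both limits.

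It remains to derive Eq. (20). Give the unnormalized variables $u_0\in\mathbb R$, $u_1,\dots,u_m>0$ a density proportional to

$$e^{-c}\prod_{j\ge1}u_j^{\beta/2-1},\qquad ce^{i\varphi/2}=u_0+i\sum_{j\ge1}u_j,\quad c>0.$$

The normalized weights $\mu_j=u_j/\sum_{l\ge1}u_l$ and the angle $\varphi$ then have the required joint law. The points $y$ are the zeros of

$$\sum_{j\ge1}u_j\cot\frac{\theta-x_j}2-u_0=-c\prod_j\frac{\sin[(\theta-y_j)/2]}{\sin[(\theta-x_j)/2]}. \tag{23}$$

Exactly one lies between each pair of consecutive poles, and the constant follows from $\theta\to i\infty$. Conversely, every interlacing $y$ and every $c>0$ arise in this way.

Taking residues shows that $u_j$ equals $c\prod_l|\sin\frac{x_j-y_l}2|$ times a function of $x$. The $u$'s depend linearly on the coefficients of the numerator in Eq. (23), through a map determined by $x$. The Jacobian of those coefficients with respect to $(c,y)$ is the usual one for roots, proportional to $c^m\Delta(y)$. After integration over $c$, the joint density is Eq. (20) multiplied by some function $\kappa(x)$.

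Finally, the law of $\omega$ is invariant under multiplication by a constant phase, and $2\pi-\varphi$ has the law of $\varphi$. So $(x,y)$ and $(y,x)$ have the same law. Hence $\kappa(x)=\kappa(y)$ for almost all interlacing pairs, and $\kappa$ is constant by connectedness. ∎

By Hurwitz's theorem, the zeros of $Z_\beta$ are real and form the local limit $\Pi_\beta$ of $x\cup y$. This process is stationary because Eq. (20) is rotationally invariant. We establish its remaining properties before returning to the lattice.

*Proof of (iii) and of the simplicity of the zeros.* The phase method used here comes from Refs. [6,7,20]. Equation (19) implies

$$d\big(|V^-|^2-|V^+|^2\big)={\rm Im}\,\lambda\;|V|^2\,dt.$$

It follows that $(\mathcal A^\delta)^2-(\mathcal B^\delta)^2$ has only real zeros, and that for real $\lambda$ the phase $\theta_\lambda$ of $V^+/V^-$ has positive $\lambda$ derivative. The zeros are therefore simple and occur where $\theta_\lambda(1)\in\pi\mathbb Z$.

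Itô's formula gives $d\theta_\lambda=\lambda\,dt+2\,{\rm Im}(e^{-i\theta_\lambda}d\xi)$. For $\lambda>0$, the difference $\Theta=\theta_\lambda-\theta_0\ge0$ solves

$$d\Theta=\lambda\,dt+\frac4{\sqrt{\beta t}}\sin\frac\Theta2\,dW,\qquad\Theta(\delta)=0, \tag{24}$$

with $W$ a real Brownian motion. By rotational invariance, $\theta_0(1)$ is uniform modulo $2\pi$ and independent of $\Theta$. Given $\Theta(1)$, the number $\mathcal N$ of zeros in $[0,\lambda]$ is thus one of the two integers adjacent to $\Theta(1)/\pi$, and has that mean.

With $W$ fixed, $\Theta$ increases as $\delta\downarrow0$, by the comparison principle, and its mean tends to $\lambda t$. Hurwitz's theorem shows that the same counting rule holds for $\Pi_\beta$ with this limiting $\Theta$. In particular the mean spacing is $\pi$, and

$$\mathbb E(\mathcal N-1)_+=\mathbb E\big(\Theta(1)/\pi-1\big)_+,\qquad {\rm Var}\,\mathcal N=\frac{{\rm Var}\,\Theta(1)}{\pi^2}+O(1). \tag{25}$$

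The estimates below hold uniformly for small $\delta$ and pass to the limit by monotone convergence.

Let $1<p<1+\beta/2$. Apply Itô's formula to $\Theta^p$, and use $|\sin(\Theta/2)|\le\Theta/2$ and Hölder's inequality. This gives

$$\frac d{dt}\|\Theta\|_p\le\lambda+\frac{2(p-1)}{\beta t}\|\Theta\|_p,\qquad\text{so}\qquad\|\Theta(t)\|_p\le C_p\lambda t. \tag{26}$$

Therefore $\mathbb E(\mathcal N-1)_+\le C_p'\lambda^p$. Since $p>1$, covering an interval by short subintervals shows that $Z_\beta$ has no multiple zeros.

For the matching lower bound, let $\lambda\to0$, and put $\Lambda=\ln(1/\lambda)$ and $S=\Lambda/(1+2/\beta)$. By Eq. (26) and the Paley–Zygmund inequality, $\Theta(e^{-S})\ge\lambda e^{-S}/2$ with probability bounded below. Once $\Theta$ reaches $2\pi$, it stays at or above that value. Before then, $\Xi=\ln\tan(\Theta/4)$ satisfies, in the time $u=\ln t$,

$$d\Xi=\Big(\frac{\lambda e^u}2\cosh\Xi+\frac2\beta\tanh\Xi\Big)du+\frac2{\sqrt\beta}\,d\tilde W. \tag{27}$$

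The drift is at least $-2/\beta$, and the starting value is at least $-\Lambda-S-C$. So $\Theta(1)\ge4\arctan e>\pi$ whenever the Brownian term gains $\Lambda+S(1+2/\beta)+C'=2\Lambda+C'$ over the remaining time $S$. This has probability

$$\exp\Big[-\frac{\beta(2\Lambda)^2}{8S}+o(\Lambda)\Big]=\lambda^{1+\beta/2+o(1)}.$$

Together the two bounds give $\mathbb E(\mathcal N-1)_+=\lambda^{1+\beta/2+o(1)}$. Now $(\mathcal N-1)_+$ counts the consecutive pairs inside the interval, so by stationarity its mean is $\int_0^{\lambda/\pi}I(s)\,ds$. Since $I$ is monotone, the first formula in Eq. (10) follows.

For large $\lambda$, Eq. (24) gives

$${\rm Var}\,\Theta(1)=\frac8\beta\int_0^1\big[1-\mathbb E\cos\Theta(t)\big]\frac{dt}t.$$

The range $t<1/\lambda$ contributes $O(1)$, because $1-\cos\Theta\le\Theta$. The function $c(t)=\mathbb Ee^{i\Theta(t)}$ obeys $c'=i\lambda c+O(1/t)$, so integration by parts gives $\int_{1/\lambda}^1c\,dt/t=O(1)$. Hence ${\rm Var}\,\Theta(1)=(8/\beta)\ln\lambda+O(1)$, and Eq. (25) yields $\Sigma^2$. The rigidity follows from the standard identity [21]

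$$\Delta_3(L)=\frac2{L^4}\int_0^L(L^3-2L^2s+s^3)\,\Sigma^2(s)\,ds.$$

This proves (iii). ∎

*Proof of (i), (ii) and (iv).* We check that the left half of the lattice is a chain of the form (13). Evaluate $\chi$ and $\gamma$ at $k_0$, let $n_j$ be the first site of the $j$th impurity, and set

$$\tau_j=\frac{N_j}N,\qquad V_j=\frac{R\big(-k_0N_j-(j-1)\chi\big)}{B_0(k_0)}\begin{pmatrix}A_{N_j}\\B_{N_j}\end{pmatrix},\qquad\gamma_j=\gamma\,e^{-2i[k_0n_j+(j-1)\chi]}.$$

The matrix $G$ is analytic and bounded for $|k-k_0|$ less than a small multiple of $1/d$. Hence $G(k)-G(k_0)=O(d/N)$ for bounded $\lambda$. The step from $V_j$ to $V_{j+1}$ is therefore

$$R\Big(\lambda\frac{N_{j+1}-n_j}{2N}\Big)\big[K(\gamma_j)+O(d/N)\big]R\Big(\lambda\frac{n_j-N_j}{2N}\Big),$$

and it equals $K(\gamma_j)$ at $\lambda=0$. This has the form (13) with $F_j=i\lambda h_j\sigma_3/2+O(h_j^2+\rho h_j+d/N)$. Since $h_j\ge\ell/N\gg d/N$, condition (c) holds.

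Summing a geometric series over the positions in a cell gives

$$|\mathbb E\gamma_j^r|\le\frac{\rho^r}{(\ell-d+1)\,|\sin rk_0|},\qquad r=1,2.$$

This is $o(\rho^2)$, because $\ell\rho\to\infty$ and $\mathcal K$ avoids $\pi/2$. So (a) holds. Condition (b) follows from Eqs. (7) and (8). Condition (d) holds with error $O(\tau_1)$, and $|w_1|=|A_0/B_0|$ is bounded away from $1$.

Now $(A,B)$ differs from $V_{M+1}$ by a constant factor and a nonrandom rotation. By the phase invariance in Lemma 1, $(A(\lambda),B(\lambda))/B(0)$ converges to $(\mathcal A,\mathcal B)$. The relation $\mathcal A=w\mathcal B^\#$ gives

$$\mathcal A\mathcal B^\#-\mathcal A^\#\mathcal B=\bar w\,(\mathcal A^2-\mathcal B^2).$$

By Eq. (4), both $f/f(0)$ and $g/g(0)$ therefore converge to the same function $Z_\beta$. At $\lambda=0$ we also have $f=2\,{\rm Im}(A/B)/(1-|A/B|^2)$. The numerator has an almost surely nonzero limit, so Eq. (18) gives $\ln|f(0)|=(1+o(1))M\rho^2\to\infty$.

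Use the Skorokhod representation to make the convergence almost sure. By Hurwitz's theorem, $f$ and $g$ each have exactly one zero near each simple zero $\lambda_j$ of $Z_\beta$, and no others in a compact set. The zero $\lambda_j^N$ of $f$ is real because $f=f^\#$, and $T=1$ there. Near it,

$$f(\lambda)=(1+o(1))\,f(0)Z_\beta'(\lambda_j)(\lambda-\lambda_j^N).$$

Equation (5) gives the Lorentzian peak. It also shows that $f=\pm i$ at the zero of $g$, which gives Eq. (9). That zero lies in the lower half-plane, since $H$ is self-adjoint. This proves (i).

The even poles converge to the zeros of $\mathcal A-\mathcal B$, which by Lemma 2 form a Sine$_\beta$ process. The odd poles have the same limit law by phase invariance, and the two sets interlace because $x$ and $y$ do.

For $\beta=4$, Eq. (20) is exactly $\Delta(x\cup y)$. Every set of $2m$ distinct angles has exactly two alternating labelings, so $x\cup y$ is the COE of size $2m$. Its local limit is that of the GOE [21], and Eq. (21) is its normalized characteristic polynomial, whose limit was studied in Ref. [16].

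For $\beta=2$, Eq. (20) is $\Delta(x)\Delta(y)$. Gunson's identity [22] states that the sum of $\Delta(u)\Delta(u^c)$, over all $m$-element subsets $u$ of $2m$ angles, is $2^m$ times the term in which $u$ consists of alternate angles. So $x\cup y$ has the law of two superposed independent COEs. This proves (ii).

For (iv), consider $k_0,k_0'\in J_N$ with $|k_0-k_0'|\ge(|J_N|/\ell)^{1/2}$. The excluded pairs are a vanishing fraction of $J_N\times J_N$. Since $\mathcal K$ lies on one side of $\pi/2$, geometric summation gives

$$\mathbb E\gamma_j\gamma_j'=O(\rho^2/\ell),\qquad\mathbb E\gamma_j\bar\gamma_j'=O\Big(\frac{\rho^2}{\ell|k_0-k_0'|}\Big).$$

Both are $o(\rho^2)$. By Lemma 1, the configurations at $k_0$ and $k_0'$ converge to independent copies of $\Pi_\beta$. This holds along every sequence of such pairs, and hence uniformly. The mean of the energy average therefore converges to its value under $\Pi_\beta$, and its variance tends to zero. ∎

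The theorem requires graded, mirror-symmetric disorder. It does not describe the uniformly doped samples of Ref. [3], and it does not show that the fits made there are exact. With two fixed atomic strengths it covers a shrinking window around a chosen energy, while a fixed part of the band requires shaped impurities. The limit is that of a long lattice at fixed $\hbar$. What the theorem contradicts is the converse of the BGS conjecture, namely the inference of classical chaos from GOE statistics.

In conclusion, a one-dimensional lattice between two leads can have narrow, perfectly transmitting resonances whose limiting statistics are exactly those of the GOE. The agreement goes beyond the spacing distribution and the rigidity to the full point process, and to the normalized resistance as a random function of energy. A single number, the summed reflection probability $\nu\rho^2$ per logarithmic unit of distance from the edge, controls an exactly solvable crossover. Two superposed GOE spectra occur at $\nu\rho^2=1$, and a single GOE spectrum at $\nu\rho^2=1/2$.

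---

[1] O. Bohigas, M. J. Giannoni, and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A **356**, 375 (1977).

[3] A. A. Elkamshishy and C. H. Greene, arXiv:2011.10631.

[4] H. Wu, M. Vallières, D. H. Feng, and D. W. L. Sprung, Phys. Rev. A **42**, 1027 (1990); L. Ujfalusi, I. Varga, and D. Schumayer, Phys. Rev. E **84**, 016230 (2011).

[5] P. Šeba and D. Vašata, arXiv:0808.2930.

[6] R. Killip and M. Stoiciu, Duke Math. J. **146**, 361 (2009).

[7] E. Kritchevski, B. Valkó, and B. Virág, Commun. Math. Phys. **314**, 775 (2012).

[8] S. Kotani and F. Nakano, arXiv:1210.4224; F. Nakano, J. Stat. Phys. **156**, 66 (2014).

[9] F. Klopp, Anal. PDE **9**, 259 (2016).

[10] H. Kunz and B. Shapiro, J. Phys. A **39**, 10155 (2006); Y. V. Fyodorov and J. Meibohm, arXiv:2511.13574; Y. V. Fyodorov, arXiv:2608.15562.

[11] R. Killip and R. Kozhan, arXiv:1501.05160; Y. Li and B. Valkó, arXiv:2310.14995.

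[12] E. Diez, F. Izrailev, A. A. Krokhin, and A. Rodriguez, arXiv:0709.3865.

[13] M. L. Mehta and F. J. Dyson, J. Math. Phys. **4**, 713 (1963).

[14] D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[15] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999).

[16] B. Valkó and B. Virág, *The many faces of the stochastic zeta function*, arXiv:2009.04670.

[17] T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991).

[18] P. J. Forrester and E. M. Rains, *Jacobians and rank 1 perturbations relating to unitary Hessenberg matrices*, arXiv:math/0505552, Sec. 4.

[19] R. Killip and I. Nenciu, Int. Math. Res. Not. **2004**, 2665 (2004).

[20] B. Valkó and B. Virág, Invent. Math. **177**, 463 (2009).

[21] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, Amsterdam, 2004).

[22] J. Gunson, J. Math. Phys. **3**, 752 (1962).
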